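\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dif}{\mathrm{d}}
\numberwithin{equation}{section}

\title{Interpolation at Spherical Designs: Irreducibility of the Design
Variety and the Conjecture of Chen, Frommer and Lang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We treat two related questions about spherical $t$-designs: the structure of
the algebraic variety that they form, and the existence of designs that are
also sets of interpolation nodes. For all $d,t\ge2$, the complex variety of
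$t$-designs on $\sph^d$ is shown to be irreducible as soon as the number of
points is at least the dimension of the polynomial space. It follows that
every nondegenerate design with exactly that many points is a limit of
unisolvent designs. Together with recent existence results, this proves that
$\sph^2$ carries a unisolvent $t$-design for every $t$, as proposed by Chen,
Frommer and Lang, and that $\sph^3$ carries one for all large $t$.
\end{abstract}

\section{Introduction}

This article has two aims. One is to describe the solution set of the
equations that define a spherical design. The other is to show that a single
set of nodes can serve both for equal-weight integration and for Lagrange
interpolation. Let $\Pi_t=\Pi_t(\sph^d)$ be the space of polynomials of degree
at most $t$ on the unit sphere $\sph^d$, let $D=\dim\Pi_t$, and let $\sigma$ be
normalized surface measure. A configuration $X=(x_1,\dots,x_N)$ is a
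\emph{$t$-design} \cite{DGS} if
\begin{equation}\label{design}
 \frac1N\sum_{i=1}^N f(x_i)=\int_{\sph^d}f\,\dif\sigma,\qquad f\in\Pi_t .
\end{equation}
It is \emph{fundamental}, or unisolvent, if $N=D$ and no nonzero $f\in\Pi_t$
vanishes on it. A fundamental $t$-design is thus a set of interpolation nodes
whose Lagrange functions all have the same integral.

Much is known about the existence of designs. Bondarenko, Radchenko and
Viazovska \cite{BRV} proved that (\ref{design}) can be solved for every
$N\ge C_dt^d$. Fundamental designs leave no freedom in the choice of $N$, and
their theory has been computational. Chen and Womersley \cite{CW} found them
on $\sph^2$, where $D=(t+1)^2$, for small $t$, and conjectured that for each
$t$ there is a design close to a fundamental system of maximal determinant.
Chen, Frommer and Lang \cite{CFL} used interval arithmetic to prove that
fundamental designs exist on $\sph^2$ for $t\le100$. They conjectured that
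designs with $(t+1)^2$ points exist for every $t$, and proposed further that
these can be chosen fundamental. The computations were continued in
\cite{ACSW}, and the survey \cite{AZ} reports verification up to $t=160$.

The cardinality part of the conjecture was settled recently, by Xu and Xu
\cite{XX} for large $t$ and by Guo, Li and Wang \cite{GLW} for all $t$. In both
papers the design is produced by Brouwer's theorem, which gives no information
about its interpolation determinant. Nor is it enough to observe that generic
configurations are fundamental, because the designs form a set of high
codimension, on which the determinant might vanish identically.

We exclude this possibility by allowing complex nodes. For $d,t\ge2$ and
$N\ge D$ we prove that the complex solutions of (\ref{design}) form an
irreducible variety (Theorem~\ref{irreducible}). For $N=D$ we construct a
fundamental complex solution. Hence the determinant cannot vanish identically
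near any real design at which the equations have full rank
(Theorem~\ref{generic}). This yields fundamental designs on $\sph^2$ for every
$t$ (Theorem~\ref{two}). It also yields them on $\sph^3$ for all large $t$
(Theorem~\ref{three}), a case for which we know of no earlier result.

There is a precedent in frame theory: Cahill, Mixon and Strawn \cite{CMS}
deduced from an irreducibility theorem that a generic unit norm tight frame
has full spark. We use irreducibility in the same way, but prove it
differently. The main step is a bound on the dimension of the singular locus,
obtained by adjoining Lagrange multipliers to the ground field one at a time.

The article proceeds as follows. Section~\ref{prep} fixes notation and states
the existence results that we quote. Irreducibility is proved in
Section~\ref{Irr}, and a fundamental complex design is constructed in
Section~\ref{Complex}. Section~\ref{Main} contains the results on real designs,
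and Section~\ref{Conclusion} discusses what remains open. Two technical lemmas
are proved in the Appendix.

\section{Background and Notation}\label{prep}

\subsection{The design variety}

Let $\Q^d=\{x\in\C^{d+1}: x\cdot x=1\}$, with the bilinear dot product. Since
$\sph^d$ is Zariski dense in $\Q^d$, we may regard $\Pi_t$, with complex
coefficients, as a space of functions on $\Q^d$.

We shall need weights and general right-hand sides. Fix $w_1,\dots,w_N>0$ and a
linear functional $\lambda$ on $\Pi_t$ with $\lambda(1)=\sum w_i$, and set
\begin{equation}\label{variety}
 V=\Bigl\{X\in(\Q^d)^N:\ \sum_{i=1}^N w_if(x_i)=\lambda(f)
 \text{ for all } f\in\Pi_t\Bigr\}.
\end{equation}
This is a system of $D-1$ equations. When $w_i=1$ and
$\lambda(f)=N\int f\,\dif\sigma$, the real points of $V$ are the $t$-designs.
Repeated nodes are allowed, although a fundamental configuration has none.

We call $X$ \emph{nondegenerate} if the only $f\in\Pi_t$ with $\dif f(x_i)=0$
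for all $i$ are the constants. Equivalently, the Jacobian of the system has
rank $D-1$ at $X$. The property does not depend on the weights, and for real
$X$ it suffices to test real $f$.

\subsection{Known results on $\sph^2$}

The next three statements are quoted from the literature. They are used only
for Theorems \ref{two} and~\ref{three}. Write $\Pi_t^0$ for the real
polynomials in $\Pi_t(\sph^2)$ with mean zero, and
$\E(P)=(\int|\nabla P|^2\dif\sigma)^{1/2}$.

\begin{itemize}
\item[{[A]}] (\cite{CFL}.) For $1\le t\le100$ there is a fundamental $t$-design
on $\sph^2$.

\item[{[B]}] (\cite[Proposition 2.2]{GLW}.) For $n=t+1\ge102$ there are $n^2$
points $x_i\in\sph^2$ such that, for all $P\in\Pi_t^0$,
\begin{equation}\label{glw}
 \Bigl|\sum_iP(x_i)\Bigr|\le\frac{111}{125000}\,\E(P),\qquad
 \frac1{n^2}\sum_i|\nabla P(x_i)|^2\ge\frac1{1250}\,\E(P)^2 .
\end{equation}

\item[{[C]}] (\cite[Lemma 3.1 and Section 3.3]{XX}, with $c=1$.) There is
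$\delta>0$ with the following property. For all large $\tau$ and all
$M\ge\tau^2$ there is a continuous map $P\mapsto(y_1(P),\dots,y_M(P))$ from the
ball $\{P\in\Pi_\tau^0:\int|\nabla P|\,\dif\sigma\le1\}$ to the nondegenerate
configurations in $(\sph^2)^M$, such that $\sum_jP(y_j(P))\ge\delta\sqrt M$ on
the boundary of the ball.
\end{itemize}

The proofs of [A] and [B] are computer assisted. In [C], nondegeneracy refers
to degree $\tau$. It follows by subtracting (3.13) from (3.12) in \cite{XX}:
the displacement chosen there reduces the sampling constant $a$ by at most
$a/8$.

\section{Irreducibility of the Design Variety}\label{Irr}

Throughout this section $d\ge2$, $t\ge2$ and $N\ge D$. We first study a
homogeneous model of $V$, and return to $V$ itself in Section~\ref{lifting}.

\subsection{A homogeneous model}

Give $\C^d$ coordinates $(a,b,u)$, where $a$ and $b$ have degree $1$ and the
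$d-2$ coordinates of $u$ have degree $2$. Let $\iota(a,b,u)=(-a,-b,u)$. Let
$E_e$ be the span of the monomials whose degree is at most $e$ and has the
parity of $e$, and put $q(e)=\dim E_e$. Counting monomials gives
\begin{equation}\label{qformula}
 q(e)=\sum_{\gamma\in\mathbb Z_{\ge0}^{d-2}}
 \Bigl\lfloor\tfrac14\,(e+2-2|\gamma|)_+^2\Bigr\rfloor .
\end{equation}
We write $E=E_{2t}$. Its elements are invariant under $\iota$.

In suitable linear coordinates $\Q^d$ has the equation
\begin{equation}\label{quadric}
 xy-z^2+u\cdot u=1,
\end{equation}
and a basis of $\Pi_t$ consists of the monomials in $x,y,z,u$ of ordinary
degree at most $t$ in which $z$ has exponent $0$ or $1$. The substitution
$(x,y,z)=(a^2,b^2,ab)$ maps this basis bijectively to the monomial basis of
$E$. In particular $\dim E=D$. The model is
\[
 V_0=\Bigl\{X\in(\C^d)^N:\ \sum_iw_i\bigl(f(x_i)-f(0)\bigr)=0
 \text{ for all }f\in E\Bigr\}.
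\]
Let $\Sigma$ be the closed set of $X\in V_0$ for which some nonconstant
$f\in E$ satisfies $\dif f(x_i)=0$ for all $i$.

Large families in $\Sigma$ can arise when many nodes slide along a
hypersurface. The first lemma shows that such a hypersurface imposes more
conditions than it has parameters. For an $\iota$-invariant hypersurface
$C\subset\C^d$, possibly reducible, let $s(C)$ be the codimension in $E$ of the
space of functions that are constant on each irreducible component of $C$. Put
$s(\emptyset)=0$. A reduced equation $g$ of $C$ satisfies $g\circ\iota=\pm g$,
so $g\in E_e$, where $e=\deg g$. We call $e$ the degree of $C$.

\begin{lemma}\label{moduli}
If $C$ has degree $e\ge1$ and $2s(C)\le D-2$, then $q(e)\le s(C)$.
\end{lemma}

\begin{proof}
Call $H\cup\iota H$ a \emph{block} if $H$ is a component of $C$. A function in
$E$ that is constant on components is constant on blocks, and it has the same
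value on all blocks through the origin. A block that misses the origin has an
equation with nonzero constant term, and hence has even degree. The
restrictions to $C$ of such functions therefore form a space of dimension
$m(C)\le\lceil e/2\rceil$. The functions in $E$ that vanish on $C$ form the
space $gE_{2t-e}$. Thus
\begin{equation}\label{sformula}
 s(C)=q(2t)-q(2t-e)-m(C).
\end{equation}

Suppose that $e\ge2t-1$. Let $C'\subset C$ be a minimal union of blocks of
degree at least $2t-1$. Deleting one block leaves degree at most $2t-2$, so
$m(C')\le(t-1)+1$. Since $q(j)\le2$ for $j\le1$, we get
$s(C)\ge s(C')\ge D-2-t$. But $D\ge(t+1)^2\ge2t+3$, so $2s(C)\ge D-1$, contrary
to the hypothesis.

Hence $e'=2t-e\ge2$. In (\ref{qformula}), each term with $\gamma\ne0$ is a
superadditive function of $e\ge0$. Evaluating the term $\gamma=0$ directly, and
noting that $e$ and $e'$ have the same parity, we find
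\[
 q(e+e')-q(e)-q(e')\ge\tfrac12ee'-1\ge e-1 .
\]
For $e\ge2$, (\ref{sformula}) now gives
$s(C)-q(e)\ge e-1-\lceil e/2\rceil\ge0$. For $e=1$ we have $e'\ge3$, so the
integer on the left of the last display is at least $1$, and again
$s(C)-q(e)\ge0$.
\end{proof}

\subsection{The singular locus}

We measure dimension by transcendence degree. A \emph{field} will mean a
countable, algebraically closed subfield $k\subset\C$ that contains the
weights. Write $\dim(X/k)$ for the transcendence degree over $k$ of the
coordinates of $X$. The dimension of a variety defined over $k$ is the maximum
of $\dim(X/k)$ over its complex points.

Fix $X\in V_0$. Let $Y_i(k)\subset\C^d$ be the smallest variety defined over
$k$ that contains $x_i$. It is irreducible, and $x_i$ is a smooth point of it.
Define
\begin{align*}
 K(k)&=\{f\in E:\ \dif f(x_i)\text{ vanishes on }T_{x_i}Y_i(k)
        \text{ for every }i\},\\
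 Z(k)&=\{f\in E:\ f\text{ is constant on }Y_i(k)\text{ for every }i\},
\end{align*}
so that $Z(k)\subset K(k)$. Let $\rho(k)$ be the codimension of $K(k)$ in $E$.
This is the rank at $X$ of the equations of $V_0$, restricted to
$\prod Y_i(k)$. The smallest variety over $k$ that contains $X$ lies in
$V_0\cap\prod Y_i(k)$. Bounding its dimension by that of its tangent space
gives
\begin{equation}\label{tangent}
 \dim(X/k)\le\sum_i\dim Y_i(k)-\rho(k).
\end{equation}
This estimate is useful when the rank is large. The next lemma leads to a
complementary estimate, useful when the rank is small.

\begin{lemma}[Descent]\label{descent}
If $K(k)\ne Z(k)$, there is a field $k'\supset k$ such that
\[
 \sum_i\dim Y_i(k')<\sum_i\dim Y_i(k)
 \quad\text{and}\quad
 \dim(X/k)-\rho(k)\le\dim(X/k')-\rho(k').
\]
\end{lemma}

\begin{proof}
Choose a complement $L$ of $K(k)$ in $E$ that is spanned by monomials. Since
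$L+Z(k)\ne E$, some monomial $p$ lies outside $L+Z(k)$. Let $f$ be the unique
element of $(p+L)\cap K(k)$. Then $f\notin Z(k)$. Let $k(f)$ be the extension
generated by the coefficients of $f$, let $r$ be its transcendence degree over
$k$, and let $k'$ be its algebraic closure.

The smooth points of $Y_i(k)$ at which $f|_{Y_i(k)}$ is critical form a locally
closed set. This set is defined over $k'$ and contains $x_i$, so it contains a
dense open subset of $Y_i(k')$. Hence $f$ is constant on $Y_i(k')$, with a
value $c_i\in k'$. Since $f\notin Z(k)$, at least one of the inclusions
$Y_i(k')\subset Y_i(k)$ is strict. This proves the first inequality.

Let $\partial$ be a $k$-derivation of $k(f)$, and extend it to a derivation of
$\C$. The extension maps $k'$ to itself. Let $f^\partial$ be the polynomial
obtained by applying $\partial$ to the coefficients of $f$. Since $f\in p+L$,
we have $f^\partial\in L$. Applying $\partial$ to the equations of $Y_i(k)$
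shows that the vector $\partial x_i$ lies in $T_{x_i}Y_i(k)$. Applying it to
$f(x_i)=c_i$ then gives
\[
 \partial c_i=f^\partial(x_i)+\dif f(x_i)\,\partial x_i=f^\partial(x_i).
\]
The polynomial $f^\partial-\partial c_i$ has coefficients in $k'$ and vanishes
at $x_i$, so it vanishes on $Y_i(k')$. Consequently
$f^\partial\in L\cap K(k')$.

The $k$-derivations of $k(f)$ form a space of dimension $r$ over $k(f)$, and
$\partial\mapsto f^\partial$ is injective. We thus obtain $r$ elements of
$L\cap K(k')$ that are independent over $k(f)$, and therefore over $\C$.
Because $K(k)\subset K(k')$ and $E=L\oplus K(k)$,
\[
 r\le\dim\bigl(L\cap K(k')\bigr)=\rho(k)-\rho(k').
\]
The second inequality follows from $\dim(X/k)\le r+\dim(X/k')$.
\end{proof}

\begin{proposition}\label{singular}
We have $\dim\Sigma\le(d-1)N-1$.
\end{proposition}

\begin{proof}
Fix a field $k_0$ and a point $X\in\Sigma$. We must bound $\dim(X/k_0)$. Let
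$f_0\in E$ be nonconstant and critical at every node. For each field $k$ the
space $K(k)$ contains $1$ and $f_0$, so $\rho(k)\le D-2$.

For an $\iota$-invariant hypersurface $C$, let $\nu(C)=\#\{i:x_i\in C\}$.
Choose $C$, possibly empty, to maximize the integer $\nu(C)-2s(C)$.

{\bf Step 1, the complementary estimate:} We claim that for every field $k$,
\begin{equation}\label{complementary}
 \dim(X/k)\le\rho(k)+(d-2)N+\nu(C)-2s(C).
\end{equation}
Apply Lemma~\ref{descent} repeatedly. The process stops at a field $k^*$ with
$K(k^*)=Z(k^*)$, and by (\ref{tangent}),
\[
 \dim(X/k)-\rho(k)\le\dim(X/k^*)-\rho(k^*)
 \le\sum_i\dim Y_i(k^*)-2\rho(k^*).
\]
Since $f_0\in Z(k^*)$, no $Y_i(k^*)$ is all of $\C^d$. Let $C^*$ be the union
of those $Y_i(k^*)$ that are hypersurfaces, together with their images under
$\iota$. Then $\sum\dim Y_i(k^*)\le(d-2)N+\nu(C^*)$. Every element of $Z(k^*)$
is constant on the components of $C^*$, so $\rho(k^*)\ge s(C^*)$. The choice of
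$C$ now gives (\ref{complementary}).

{\bf Step 2, the case $C=\emptyset$ or $2s(C)\ge D-1$:} Here
$\nu(C)-2s(C)\le N-D+1$, and (\ref{complementary}) yields
\[
 \dim(X/k_0)\le(D-2)+(d-2)N+(N-D+1)=(d-1)N-1 .
\]

{\bf Step 3, the remaining case:} Normalize a reduced equation of $C$ so that
one coefficient is $1$. Let $k_1$ be the smallest field containing $k_0$ and
these coefficients. By Lemma~\ref{moduli}, its transcendence degree over $k_0$
is at most $s(C)-1$. If $x_i\in C$, then $Y_i(k_1)\subset C$. So
(\ref{tangent}) gives
\[
 \dim(X/k_1)\le dN-\nu(C)-\rho(k_1).
\]
Add this to (\ref{complementary}) for $k=k_1$. Both $\rho(k_1)$ and $\nu(C)$
cancel, leaving $\dim(X/k_1)\le(d-1)N-s(C)$. Therefore
\[
 \dim(X/k_0)\le s(C)-1+\dim(X/k_1)\le(d-1)N-1. \qedhere
\]
\end{proof}

\subsection{Return to the sphere}\label{lifting}

\begin{theorem}\label{irreducible}
Let $d,t\ge2$ and $N\ge D$. For all positive weights and every $\lambda$ with
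$\lambda(1)=\sum w_i$, the variety $V$ is nonempty and irreducible, of
dimension $dN-D+1$.
\end{theorem}

\begin{proof}
Let $R_0$ be the quotient of the polynomial ring of $(\C^d)^N$ by the $D-1$
homogeneous polynomials $\sum_iw_ip(x_i)$, where $p\ne1$ runs over the
monomials of $E$. Every component of $V_0$ has dimension at least
\[
 dN-D+1\ge(d-1)N+1 .
\]
By Proposition~\ref{singular}, $\Sigma$ has codimension at least two in each
component, and off $\Sigma$ the Jacobian has full rank. So $R_0$ is a complete
intersection of dimension $dN-D+1$ that is regular in codimension one. By
Serre's criterion \cite[Theorem 18.15]{Eis}, it is a finite product of normal
domains. It is nonnegatively graded, with $\C$ in degree zero, so it has no
nontrivial idempotents. Hence $R_0$ is a domain.

Let $R$ be the polynomial ring of $(\C^{d+1})^N$, in the coordinates of
(\ref{quadric}). Let $I\subset R$ be generated by the $N$ copies of
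(\ref{quadric}) and by the $D-1$ equations (\ref{variety}) for the nonconstant
basis monomials. Grade $R$ by giving $x,y,z$ weight $2$ and the coordinates of
$u$ weight $1$. The leading forms of the generators are the $N$ copies of
$xy-z^2$ and the weighted sums of the basis monomials. Let $I_0$ be the ideal
that these forms generate.

The ring $\C[x,y,z,u]/(xy-z^2)$ is the ring of $\iota$-invariants of
$\C[a,b,u]$. Averaging over the group $\{1,\iota\}^N$ therefore identifies
$R/I_0$ with the ring of invariants of $R_0$. So $R/I_0$ is a domain of
dimension $(d+1)N-(N+D-1)$, and the $N+D-1$ leading forms are a regular
sequence. It follows that they generate the leading forms of all elements of
$I$; that is, the associated graded ring of $R/I$ is $R/I_0$. Hence $R/I$ is a
domain of the same dimension.
\end{proof}

\begin{corollary}\label{dense}
Suppose also that $\lambda$ is real and that $X\in V$ is real and
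nondegenerate. Then the real points of $V$ near $X$ form a manifold of
dimension $dN-D+1$, and every nonempty Zariski open subset of $V$ contains
almost all of them.
\end{corollary}

\begin{proof}
The implicit function theorem gives a holomorphic chart for $V$ at $X$ in which
real points correspond to real parameters. A polynomial that vanishes for a set
of real parameters of positive measure vanishes on the whole chart. By
irreducibility, it then vanishes on $V$.
\end{proof}

\section{A Fundamental Complex Design}\label{Complex}

Over $\C$ the design equations can be solved one parallel at a time. The
arrangement of nodes that we use is classical in spherical interpolation
\cite{GL}. The Vandermonde argument in Step 1 is a familiar one for power sums
(cf.\ \cite{CKW}).

\begin{proposition}\label{complexdesign}
Let $d\ge2$ and $t\ge0$, and let $\lambda$ be a linear functional on $\Pi_t$
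with $\lambda(1)=D$. There is a fundamental $X\in(\Q^d)^D$ such that
$\sum_if(x_i)=\lambda(f)$ for all $f\in\Pi_t$.
\end{proposition}

\begin{proof}
The case $t=0$ is trivial. Let $z$ be the last coordinate, and let $H_m$ be the
space of homogeneous harmonic polynomials of degree $m$ in the other $d$
coordinates. Then
\begin{equation}\label{decomposition}
 \Pi_t=\bigoplus_{m=0}^t\ \bigoplus_{l=0}^{t-m}z^lH_m .
\end{equation}
Put $n_j=\dim\Pi_j(\sph^{d-1})$, so that $\sum_{j=0}^tn_j=D$. The nodes will be
\[
 (r_j\xi,z_j),\qquad \xi\in\Xi_j,\quad 0\le j\le t.
\]
Here the $z_j$ are distinct, $r_j^2=1-z_j^2\ne0$, and $\Xi_j\subset\Q^{d-1}$ is
fundamental for degree $j$.

Every such configuration is fundamental. Indeed, if $f\in\Pi_t$ vanishes at the
nodes, then it vanishes on the whole slice $z=z_t$. By (\ref{decomposition}),
$f=(z-z_t)f_1$ with $f_1\in\Pi_{t-1}$, and we continue with the slice
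$z=z_{t-1}$.

{\bf Step 1, the heights:} The equations for $m=0$ are
\[
 \sum_{j=0}^tn_jz_j^l=\lambda(z^l),\qquad 1\le l\le t .
\]
After homogenization they define a subvariety of $\PP^{t+1}$ of dimension at
least one. Its points at infinity are the nonzero solutions of
$\sum n_jz_j^l=0$, $1\le l\le t$. Group equal coordinates of such a solution.
Since the $n_j$ are positive, the Vandermonde determinant shows that there are
more than $t$ distinct nonzero values. Thus all the $z_j$ are distinct and
nonzero. In particular, the part at infinity misses the hyperplane $z_0=0$, so
it is finite. A curve in the subvariety therefore meets the hyperplane at
infinity without lying in it. Affine points near an intersection point have
distinct, large coordinates. We fix one such solution.

{\bf Step 2, a triangular system:} Write $\mu_j(Y)=\sum_{\xi\in\Xi_j}Y(\xi)$.
Let $L_{m,j}$, $m\le j\le t$, be the univariate Lagrange polynomials for the
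nodes $z_m,\dots,z_t$. Testing with the functions $Y\,L_{m,j}(z)$, $Y\in H_m$,
turns the remaining equations into
\begin{equation}\label{triangular}
 r_j^m\mu_j(Y)=\lambda\bigl(YL_{m,j}\bigr)
 -\sum_{i<m}r_i^mL_{m,j}(z_i)\,\mu_i(Y),\qquad 1\le m\le j\le t .
\end{equation}
Once $\Xi_0,\dots,\Xi_{j-1}$ are chosen, these equations prescribe $\mu_j$ on
$\Pi_j(\sph^{d-1})$, with $\mu_j(1)=n_j$. For $d\ge3$, the proposition in
dimension $d-1$ supplies $\Xi_j$. So only $d=2$ remains.

{\bf Step 3, the case $d=2$:} Identify $\Q^1$ with $\C\setminus\{0\}$, so that
$H_m$ is spanned by $\zeta^{\pm m}$. We need $2j+1$ distinct nonzero numbers
with prescribed power sums $p_{\pm1},\dots,p_{\pm j}$. Let $A_j(v)$ and
$B_j(v)$ be the Taylor polynomials of degree $j$ of
\[
 \exp\Bigl(-\sum_{m=1}^jp_m\frac{v^m}m\Bigr)\quad\text{and}\quad
 \exp\Bigl(-\sum_{m=1}^jp_{-m}\frac{v^m}m\Bigr).
\]
By Newton's identities, for every $c\ne0$ the roots of
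\begin{equation}\label{pencil}
 \zeta^{2j+1}A_j(1/\zeta)+cB_j(\zeta)
\end{equation}
are nonzero and have the prescribed power sums.

To make them distinct, we use the following observation. If $F$ and $G$ are
linearly independent polynomials with no common multiple root, then $F+cG$ has
simple roots for all but finitely many $c$. Indeed, a multiple root is one of
the finitely many zeros of $F'G-FG'$, and each of these can be a multiple root
for at most one $c$.

We arrange inductively that $A_j$ and $B_j$ have degree exactly $j$ and that
$B_j$ has simple roots. This holds for $A_0=B_0=1$. Given this property,
(\ref{pencil}) has simple roots for all but finitely many $c$, and we let
$\Xi_j$ be its set of roots. Let $a_j$ and $b_j$ be the leading coefficients of
$A_j$ and $B_j$. The next Newton identities read
\[
 \mu_j(\zeta^{j+1})=-(j+1)b_jc+\text{const},\qquad
 \mu_j(\zeta^{-j-1})=-(j+1)a_j/c+\text{const},
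\]
with constants independent of $c$.

If $j<t$, consider (\ref{triangular}) for the slice $j+1$. The set $\Xi_j$
enters only when $m=j+1$, and then with a nonzero coefficient. So the
coefficients of $v^{j+1}$ in $A_{j+1}$ and $B_{j+1}$ are nonconstant affine
functions of $c$ and $1/c$, respectively, while the other coefficients do not
depend on $c$. For all but finitely many $c$, both polynomials have degree
$j+1$. Since $B_{j+1}(0)=1$, the observation above, with $G=v^{j+1}$, shows
that $B_{j+1}$ has simple roots for all but finitely many $c$ as well. Any $c$
outside these finite sets completes the induction.
\end{proof}

\section{Main Results}\label{Main}

We now combine the two preceding sections to obtain real fundamental designs.

\begin{theorem}\label{generic}
Let $d,t\ge2$, and let $X$ be a nondegenerate $t$-design on $\sph^d$ with $D$
points. The $t$-designs near $X$ form a manifold of dimension $(d-1)D+1$, and
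almost all of them are fundamental.
\end{theorem}

\begin{proof}
The fundamental configurations form a Zariski open subset of $V$, which is
nonempty by Proposition~\ref{complexdesign}. Apply Corollary~\ref{dense}.
\end{proof}

\begin{theorem}\label{two}
For every $t\ge1$ there is a fundamental $t$-design on $\sph^2$. Equivalently,
there are $(t+1)^2$ interpolation nodes for $\Pi_t$ whose Lagrange functions
all have integral $(t+1)^{-2}$.
\end{theorem}

\begin{proof}
For $t\le100$ this is [A]. For $t\ge101$, the points in [B] can be moved to a
nondegenerate design by Lemma~\ref{continuation}, which is proved in the
Appendix. Theorem~\ref{generic} then applies.
\end{proof}

\subsection{Fundamental designs on $\sph^3$}

On $\sph^3$ we must construct the nondegenerate design ourselves. We lift a
design from $\sph^2$ along the Hopf map, a known device \cite{Kon,Kup}, and use
irreducibility on $\sph^2$ to make the lift nondegenerate.

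\begin{theorem}\label{three}
For all sufficiently large $t$ there is a fundamental $t$-design on $\sph^3$.
\end{theorem}

\begin{proof}
Here $D=(t+1)(t+2)(2t+3)/6$. Put $\tau=\lfloor t/2\rfloor$. Choose $n=t+\kappa$
with $2\le\kappa\le7$ and $n\equiv1\pmod 6$. Since $6$ is invertible modulo
$n$, substituting $t\equiv-\kappa$ gives
\[
 D=nM-r,\qquad r=\tfrac16(\kappa-1)(\kappa-2)(2\kappa-3)\in[0,55],
\]
for an integer $M=(\frac43+o(1))\tau^2$. Let $r$ of the weights $w_1,\dots,w_M$
equal $n-1$, and let the others equal $n$. Then $\sum w_j=D$ and every $w_j>t$.
Let $V\subset(\Q^2)^M$ be the variety (\ref{variety}) for degree $\tau$, these
weights, and $\lambda(P)=D\int P\,\dif\sigma$. For large $t$ it is irreducible,
by Theorem~\ref{irreducible}.

{\bf Step 1, a real point of $V$:} We use the Brouwer argument of \cite{BRV},
with the map in [C]. On the boundary of the ball, the Nikolskii and Sobolev
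inequalities give $\|P\|_\infty\le(\tau+1)\|P\|_2\le C\tau$, with an absolute
constant $C$. Hence, for large $t$,
\[
 \sum_jw_jP(y_j(P))\ge n\delta\sqrt M-55\,C\tau>0 .
\]
Associate with $P$ the functional $P'\mapsto\sum w_jP'(y_j(P))$ on
$\Pi_\tau^0$. It depends continuously on $P$, and on the boundary it is
positive at $P'=P$. So it vanishes for some $P$ in the ball. This gives a real,
nondegenerate point of $V$.

{\bf Step 2, general position:} Divide the indices of weight $n$ into two sets
$J_1,J_2$, each of size $(\frac23+o(1))\tau^2$. We claim that each projection
$V\to(\Q^2)^{J_l}$ is dominant. Let $F$ and $F'$ be the weighted sums of
evaluation functionals on $\Pi^0_\tau$ over $J_l$ and over its complement. By
Lemma~\ref{half} in the Appendix, both maps have surjective differential
somewhere, so both are dominant. The image of $F'$ thus contains a nonempty
Zariski open set, and a generic value of $-F$ lies in it. This proves the
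claim.

Regard $\sph^3$ as the unit sphere of $\C^2$, and $\Q^2$ as the set of
$2\times2$ matrices of rank one and trace one. The latter is an open subset of
$\PP^1\times\PP^1$, and the Hopf map $h(z)=zz^*$ becomes
$h(z)=([z],[\bar z])$. For $\alpha+\beta\le t$, consider the condition:
\begin{itemize}
\item[($*$)] no nonzero form of bidegree $(\alpha,\beta)$ vanishes to second
order at all the points $y_j$, $j\in J_l$.
\end{itemize}
This condition is Zariski open. It holds if each of $\alpha+1$ lines
$\{p\}\times\PP^1$ carries $\lceil(\beta+1)/2\rceil$ distinct points, because
the form must then vanish on all these lines. That arrangement needs at most
$(t+3)^2/8=\frac12\tau^2+O(\tau)$ points, which is less than $\#J_l$. By
dominance, ($*$) defines a nonempty open subset of $V$. Corollary~\ref{dense}
now gives a real, nondegenerate $(y_j)\in V$ that satisfies ($*$) for both
values of $l$ and for all $\alpha+\beta\le t$.

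{\bf Step 3, the lift:} Choose $z_j\in h^{-1}(y_j)$. For phases $\theta_j$ to
be determined, let $X$ consist of the $D$ points
\[
 e^{i(\theta_j+2\pi k/w_j)}z_j,\qquad 0\le k<w_j,\quad 1\le j\le M .
\]
Write $f\in\Pi_t(\sph^3)$ as $\sum_{|m|\le t}f_m$, where
$f_m(e^{i\theta}z)=e^{im\theta}f_m(z)$, and put $f_m=0$ for $|m|>t$. Then
$f_0=P\circ h$ with $P\in\Pi_\tau(\sph^2)$. Since $w_j>t$,
\[
 \sum_{x\in X}f(x)=\sum_jw_jP(y_j)=D\int_{\sph^2}P\,\dif\sigma
 =D\int_{\sph^3}f\,\dif\sigma .
\]
So $X$ is a $t$-design, whatever the phases.

Suppose that $\dif f=0$ on $X$. For each $j$, the covector
$\sum_me^{im\theta}\dif f_m(z_j)$ vanishes at the $w_j$ equally spaced angles
$\theta=\theta_j+2\pi k/w_j$. Take its discrete Fourier transform. The residue
class $0$ gives $\dif P(y_j)=0$ for all $j$, so $P$ is constant. For
$j\in J_1\cup J_2$, the other classes give
\begin{equation}\label{alias}
 c_j\,\dif f_m(z_j)+\dif f_{m-n}(z_j)=0,\qquad 0<m<n,
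\end{equation}
where $c_j=e^{in\theta_j}$.

Each $f_m$ is the restriction of a form in $(z,\bar z)$ of bidegree
$(\alpha,\beta)$, with $\alpha-\beta=m$ and $\alpha+\beta\in\{t-1,t\}$. If
$m\ne0$ and $\dif f_m(z_j)=0$, differentiation along the fibre shows that
$f_m(z_j)=0$. The radial derivative of the form then vanishes by homogeneity,
so the form vanishes to second order at $y_j$.

Now fix $m$, and treat (\ref{alias}) as a linear system for $(f_m,f_{m-n})$
with complex parameters $c_j$. If $c_j=0$ on $J_2$ and $c_j=1$ on $J_1$, then
($*$) gives first $f_{m-n}=0$ and then $f_m=0$. Some maximal minor of the
system is therefore a nonzero polynomial in the $c_j$. The product of these
minors over $m$ cannot vanish identically on the torus $|c_j|=1$. Choose the
phases so that it is nonzero. Then $X$ is nondegenerate, and
Theorem~\ref{generic} completes the proof.
\end{proof}

\section{Conclusion}\label{Conclusion}

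The method is qualitative. It shows that the interpolation determinant is
nonzero, but gives no useful lower bound for it. In particular, we have not
addressed the part of the conjecture in \cite{CW} that asks for designs close
to points of maximal determinant. Two further problems arise.

{\bf 1. Higher dimensions:} By Theorem~\ref{generic}, unisolvence is no longer
an obstacle on any sphere. What is missing is a real nondegenerate solution.

\begin{conjecture}
For all $d\ge3$ and $t\ge2$, there is a nondegenerate $t$-design on $\sph^d$
with $\dim\Pi_t$ points.
\end{conjecture}

Since the regular simplex settles $t=1$, this would give fundamental designs in
every dimension and every degree.

{\bf 2. Conditioning:} The computations in \cite{ACSW} suggest that fundamental
designs can be good interpolation nodes.

\begin{conjecture}
There are fundamental $t$-designs on $\sph^2$ whose Lebesgue constants grow at
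most polynomially in $t$.
\end{conjecture}

\section{Appendix}\label{Appendix}

In \cite[Lemma 2.1]{GLW}, a design is obtained from (\ref{glw}) by Brouwer's
theorem. We keep the Hessian estimate used there, but argue by continuation,
which also controls the rank.

\begin{lemma}\label{continuation}
Let $n=t+1$. If $n^2$ points of $\sph^2$ satisfy (\ref{glw}), then there is a
nondegenerate $t$-design with $n^2$ points.
\end{lemma}

\begin{proof}
Give $\Pi_t^0$ the inner product associated with $\E$. Its reproducing kernel
is $\sum_{l=1}^t(2l+1)\Lambda_l^{-1}P_l(x\cdot y)$, where $\Lambda_l=l(l+1)$
and $P_l$ is the Legendre polynomial. The fourth derivative of
$P_l(\cos\theta)$ at $0$ is $\Lambda_l(3\Lambda_l-2)/8$. So the second
derivative at a point, along a unit speed geodesic, is a functional of squared
norm
\[
 \frac18\sum_{l=1}^t(2l+1)(3\Lambda_l-2)=\frac{(n^2-1)(3n^2-4)}{16}.
\]
Hence the Hessian of $P$ has operator norm at most $\frac7{16}n^2\E(P)$.

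For a configuration $X$, define $b_X\in\Pi_t^0$ and an operator $G_X$ by
\[
 \langle b_X,P\rangle=\sum_iP(x_i),\qquad
 \langle G_XP,P'\rangle=n^{-2}\sum_i\nabla P(x_i)\cdot\nabla P'(x_i).
\]
Let $\gamma$ be the least eigenvalue of $G_X$, and let $b$ be the value of
$b_X$ at the given points. Starting from those points, solve
\[
 \dot x_i=-n^{-2}\,\nabla\bigl(G_X^{-1}b\bigr)(x_i)
\]
for as long as $\gamma>0$. Then $\dot b_X=-b$, so that $b_{X(s)}=(1-s)b$.
Moreover,
\[
 \sum_i|\dot x_i|^2=n^{-2}\langle b,G_X^{-1}b\rangle\le n^{-2}\E(b)^2/\gamma .
\]
If $\E(P)=1$, the Hessian bound shows that
$n^{-1}(\sum|\nabla P(x_i)|^2)^{1/2}$ changes at a rate of at most
$\frac7{16}\E(b)\gamma^{-1/2}$. The minimum of these quantities over $P$ is
$\gamma^{1/2}$. So $\gamma$ is locally Lipschitz, with
$|\dot\gamma|\le\frac78\E(b)$ almost everywhere. For $s\le1$ we obtain
\[
 \gamma(s)\ge\frac1{1250}-\frac78\cdot\frac{111}{125000}=\frac{23}{10^6}>0 .
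\]
By compactness the solution exists up to $s=1$, and $X(1)$ is a nondegenerate
design.
\end{proof}

The last lemma was used in Step 2 of the proof of Theorem~\ref{three}.

\begin{lemma}\label{half}
There is a configuration of $\frac12\tau^2+O(\tau)$ points of $\sph^2$ that is
nondegenerate for degree $\tau$. It remains so when further points are added.
\end{lemma}

\begin{proof}
For $0\le k\le\lfloor\tau/2\rfloor$, choose distinct heights $z_k\in(-1,1)$ and
place $2(\tau-2k)+1$ distinct points on the parallel $z=z_k$. Add $\tau$ points
at distinct heights in $(-1,1)$. The total number is $\frac12\tau^2+O(\tau)$.
Suppose that
\[
 P=\sum_{|m|\le\tau}e^{im\phi}(1-z^2)^{|m|/2}p_m(z),\qquad
 \deg p_m\le\tau-|m|,
\]
is critical at all these points.

Assume inductively that every $p_m$ with $m\ne0$ has double zeros at
$z_0,\dots,z_{k-1}$. Then $p_m=0$ for $|m|>\tau-2k$. On the parallel $z=z_k$,
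the derivatives $\partial_\phi P$ and $\partial_zP$ are thus trigonometric
polynomials of degree at most $\tau-2k$ with $2(\tau-2k)+1$ zeros, so they
vanish identically. Hence every $p_m$ with $m\ne0$ has a double zero at $z_k$.
After the last parallel all these $p_m$ are zero. Finally, $p_0'$ has $\tau$
zeros, so $P$ is constant. Adding points only adds conditions on $P$.
\end{proof}

\end{document}
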